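\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, mathtools, hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\lie}{\mathfrak{g}}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}

\title{\textbf{The $D$-Ideal of a Matrix Group \\ via Commutators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The equations of a compact connected matrix group and the vector fields of its
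Lie algebra generate a left ideal in the Weyl algebra.
Adamer, L{\H o}rincz, Sattelberger, and Sturmfels showed that the quotient is the
pushforward of the coordinate ring of the group, and that it is simple and regular holonomic.
We give an elementary proof. Kashiwara's equivalence is replaced by one commutator
identity and the Nullstellensatz. The argument applies to every connected algebraic
group that is closed in the space of matrices.
\end{abstract}

\section{Introduction}

Holonomic methods in statistics evaluate a normalizing constant by way of the linear
differential equations it satisfies. One would therefore like to know all of these
equations. They form a left ideal in the Weyl algebra $D$, called the annihilator.
A list of operators that kill a nonzero function is guaranteed to generate its
annihilator when the left ideal they generate is maximal.

For the Fisher model on $\SO(n)$, such a list was written down by Sei et al.~\cite{sei}.
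Koyama~\cite{koyama} proved maximality by showing that the symbols generate a prime
ideal of dimension $n^2$ and applying Bernstein's inequality.
Adamer, L{\H o}rincz, Sattelberger, and Sturmfels extended the result to all compact
connected Lie groups. Their main theorem \cite[Theorem~6.2]{ALSS} identifies the
Fourier dual module with a pushforward from the group. To find the isomorphism, they
decompose the ring of differential operators on the group using the universal enveloping
algebra. Simplicity is then drawn from Kashiwara's equivalence. A second argument
\cite[Remark~6.4]{ALSS} uses the Riemann--Hilbert correspondence as well.
Modules of the same shape occur in the work of Hotta~\cite{hotta} and of Etingof and
Schedler~\cite{ES}. G\"orlach et al.~\cite[Section~4]{GRSSW} compute their
pushforwards along equivariant closed embeddings.

Our aim is a proof of the main theorem of \cite{ALSS} that needs none of these tools.
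It starts from the observation that a left ideal is closed under commutators.
Suppose that one new operator is added to our ideal. Commutators with a single equation
of the group then produce a new polynomial, and commutators with the Lie algebra show
that the polynomials in the enlarged ideal have no common zero.
Once this is known, the pushforward does not have to be computed.
It suffices to exhibit a nonzero generator that is killed by the given operators.

Several ingredients are borrowed. Lowering the order by commutators is the textbook way
to show that the Weyl algebra is a simple ring \cite[Chapter~2]{coutinho}.
The linear change of variables that we apply to symbols is the one Koyama
\cite[Section~3]{koyama} uses for $\SO(n)$.
Bounding the characteristic variety by a conormal bundle is standard \cite{ES, hotta}.
What we contribute is the direct proof of maximality, and the deduction of the
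isomorphism from it.

We proceed in three steps. Section~\ref{sec2} fixes notation and recalls the Fisher model.
Section~\ref{sec3} contains the commutator argument, which is Proposition~\ref{prop:max}.
In Section~\ref{sec4}, we derive Theorem~\ref{thm:main}. This is \cite[Theorem~6.2]{ALSS},
together with its extension to noncompact groups in \cite[Remark~6.3]{ALSS}.
We close with the annihilators of the Haar measure and of the normalizing constant.

\section{The Fisher model for matrix groups}\label{sec2}

This section introduces the objects of study, following \cite[Section~6]{ALSS}.
Let $X=\CC^{n\times n}$, with coordinates $\Theta=(t_{ij})$, and let
$D=\CC[X]\langle \partial_{11},\ldots,\partial_{nn}\rangle$ be its Weyl algebra.
Left ideals in $D$ are called {\em $D$-ideals}, and the action of $D$ on a left module
is written~$\bullet$. Each matrix $\xi\in\CC^{n\times n}$ determines a vector field
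\[
v_\xi \,\,=\,\, \sum_{i,j=1}^n (\xi\,\Theta)_{ij}\,\partial_{ij}\,\,\in\,D .
\]
Its flow is the left multiplication $z\mapsto e^{s\xi}z$, and its divergence is $n\tr(\xi)$.

Throughout, $H\subset\GL_n(\CC)$ is a connected algebraic group that is closed in $X$.
We write $d$ for its dimension, $\lie\subset\CC^{n\times n}$ for its Lie algebra,
$I\subset\CC[X]$ for its vanishing ideal, and $\CC[H]=\CC[X]/I$ for its coordinate ring.
The {\em $D$-ideal of $H$} is
\begin{equation}\label{eq:L}
L\,\,\coloneqq\,\,\langle\, I,\ v_\xi : \xi\in\lie \,\rangle .
\end{equation}
The variety $H$ is a connected complex manifold. Its tangent space at $z\in H$ is $\lie z$,
and this is the common kernel of the differentials $d_zf$ for $f\in I$. By linear algebra,
\begin{equation}\label{eq:tangent}
\text{each linear form on $X$ that vanishes on $\lie z$ equals $d_zf$ for some $f\in I$.}
\end{equation}

The case that matters in statistics arises from a compact connected Lie group $G$ with a
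faithful representation $\pi\colon G\to\GL_n(\RR)$. Here $H=\pi(G_\CC)$ is the Zariski closure of
$\pi(G)$ in $X$, and $\lie$ is the complexified Lie algebra of $G$; see
\cite[Section~8.7]{procesi}. The determinant equals $1$ on $H$, because $\RR^*$ has no nontrivial
compact connected subgroup. In the notation of \cite{ALSS}, we have $I_G=I$,
$\,\CC[G]=\CC[H]$ and $\phi(\xi)=-v_\xi$, so that $L=\langle I_G,\phi(\lie)\rangle$.
Let $\mu$ be the Haar probability measure on $\pi(G)$.
The {\em Fisher distribution} with parameter $\Theta$ has density proportional to
$\exp(\tr(\Theta^{\rm t}Y))$ with respect to $\mu$. Its normalizing constant is
\begin{equation}\label{eq:c}
c(\Theta)\,\,=\,\,\int_{\pi(G)}\exp(\tr(\Theta^{\rm t}Y))\,\mu(dY).
\end{equation}

\section{Commutators}\label{sec3}

Let $S=(s_{ij})$ be a matrix of new commuting variables. The {\em symbol} of an operator
$P=\sum_{|\alpha|\le m}p_\alpha(\Theta)\,\partial^\alpha$ of order at most $m$ is the form
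$\sigma_m(P)=\sum_{|\alpha|=m}p_\alpha(\Theta)\,S^\alpha$.
For any $f\in\CC[X]$, we have the classical identity
\begin{equation}\label{eq:comm}
[\,\cdots[[P,f],f],\ldots,f]\,\,=\,\,m!\cdot\sigma_m(P)(\Theta,\nabla f)
\qquad\text{($m$ commutators).}
\end{equation}
Indeed, by the Leibniz rule, each commutator with $f$ lowers the order by one and
differentiates the symbol, as a function of $S$, in the direction $\nabla f$.
The $m$th directional derivative of a form of degree $m$ is $m!$ times its value at that direction.

The next result is the core of this note.

\begin{proposition}\label{prop:max}
{\em Every $D$-ideal $K$ that strictly contains $L$ contains $1$.}
\end{proposition}

\begin{proof}
Put $r=n^2-d$, and pick a basis $\xi_1,\ldots,\xi_{n^2}$ of $\CC^{n\times n}$ in which
the $\xi_i$ with $i>r$ span $\lie$. Let $\ell_i=\sum_{j,k}(\xi_i\Theta)_{jk}\,s_{jk}$ be the
symbol of $v_{\xi_i}$. The matrix $\Theta$ is invertible over $\CC[H]$, so the $\ell_i$
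form a basis for the linear forms in $S$ over $\CC[H]$.

Choose $P\in K\backslash L$ of smallest order $m$. Expanding its symbol in the $\ell_i$ gives
\begin{equation}\label{eq:expand}
\sigma_m(P)\,\,=\,\,q(\Theta;\ell_1,\ldots,\ell_r)\,+\,\sum_{i>r}a_i\,\ell_i\,+\,\sum_j b_j\,f_j
\qquad\text{with } f_j\in I.
\end{equation}
Here $q$ is a form of degree $m$ in $r$ variables, and $a_i,b_j$ are forms in $S$ of degrees
$m-1$ and $m$, all with coefficients in $\CC[X]$.
Suppose that every coefficient of $q$ lies in $I$. Then we can absorb $q$ into the last sum, and
$P$ has the same symbol as the operator
$Q=\sum_{i>r} a_i(\Theta,\partial)\,v_{\xi_i}+\sum_j b_j(\Theta,\partial)\,f_j$ in $L$.
The element $P-Q$ of $K\backslash L$ contradicts the choice of $m$.
Hence $q(z;w)\neq0$ for some $z\in H$ and $w\in\CC^r$.

By \eqref{eq:tangent}, there is an $f\in I$ such that $d_zf(\xi_iz)=\ell_i(z,\nabla f(z))$
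equals $w_i$ for $i\le r$ and equals $0$ for $i>r$.
Let $h$ be the polynomial \eqref{eq:comm}. It lies in $K$, because both $P$ and $f$ do.
From \eqref{eq:expand} we read off
\[
h(z)\,\,=\,\,m!\cdot q(z;w)\,\,\neq\,\,0 .
\]

Assume that the ideal $K\cap\CC[X]$ has a zero $y\in X$. This ideal contains $I$, so $y\in H$.
It is also stable under $g\mapsto [v_\xi,g]=v_\xi\bullet g$ for $\xi\in\lie$. By Taylor's formula,
\[
h(e^{\xi}y)\,\,=\,\,\sum_{k\ge0}\frac{1}{k!}\,(v_\xi^k\bullet h)(y)\,\,=\,\,0
\qquad\text{for all }\xi\in\lie .
\]
Thus $h$ vanishes on a neighborhood of $y$ in $H$, and hence on all of $H$.
This contradicts $h(z)\neq0$. So $K\cap\CC[X]$ has no zeros, and the Nullstellensatz gives $1\in K$.
\end{proof}

The mechanism is already visible for $2\times2$ matrices.

\begin{example}
Let $H=\SL_2(\CC)$, so that $I$ is generated by $f=\det(\Theta)-1$.
We enlarge $L$ to the $D$-ideal $K=L+D\,\partial_{11}^2$.
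The vector field $v=t_{11}\partial_{21}+t_{12}\partial_{22}$ lies in $L$, and
\[
[[\partial_{11}^2,f],f]\,=\,2\,t_{22}^2,\qquad
[v,t_{22}^2]\,=\,2\,t_{12}t_{22},\qquad
[v,t_{12}t_{22}]\,=\,t_{12}^2 .
\]
The polynomial $\det(\Theta)^2$ is in the ideal of these three monomials.
Therefore $K$ contains $\det(\Theta)^2-(\det(\Theta)+1)f=1$.
\end{example}

\section{Pushforward and annihilators}\label{sec4}

We now spell out the terms that appear in the main theorem.
Write $\pi\colon H\to X$ for the inclusion. Let $D_H$ be the ring of differential operators
on $H$, which is generated by functions and vector fields.
The regular $d$-forms on $H$ make up a right $D_H$-module $\Omega$. Functions act by
multiplication, and a vector field $\theta$ acts through the Lie derivative, by
$\alpha\cdot\theta=-\Lie_\theta\alpha$.
We view the class of $P$ in $D/ID=\CC[H]\otimes_{\CC[X]}D$ as the operator $F\mapsto(P\bullet F)|_H$.
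Composition of operators makes $D/ID$ a left $D_H$-module and a right $D$-module.
By definition \cite[Sections~1.3 and~1.5]{htt}, the {\em pushforward} of $\CC[H]$ is
\[
\pi_+(\CC[H])\,\,=\,\,\Omega\,\otimes_{D_H} D/ID,
\qquad\text{with left action}\quad P\bullet u\,=\,u\cdot P^* .
\]
Here $P^*$ is the formal adjoint. In particular, $f^*=f$ for $f\in\CC[X]$, and
\begin{equation}\label{eq:adjoint}
v_\xi^*\,\,=\,\,-v_\xi-n\tr(\xi).
\end{equation}

The module $D/L$ is {\em holonomic} if its characteristic variety, which is the common zero
set of the symbols of all operators in $L$, has dimension at most $n^2$.
A simple holonomic module is {\em regular} if it is the minimal extension of an irreducible
regular connection on a smooth locally closed subvariety with affine inclusion.
The minimal extension is the unique simple submodule of the pushforward of that connection.
These notions are as in \cite[Sections~2.3, 3.4 and~6.1]{htt}.

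\begin{theorem}[{\cite[Theorem~6.2 and Remark~6.3]{ALSS}}]\label{thm:main}
{\em Let $H\subset\GL_n(\CC)$ be a connected algebraic group that is closed in $\CC^{n\times n}$,
and let $L$ be its $D$-ideal \eqref{eq:L}. Then
\[
\pi_+(\CC[H])\,\,\cong\,\,D/L ,
\]
and this $D$-module is simple and regular holonomic.}
\end{theorem}

\begin{proof}
Let $\omega$ be $\det(\Theta)^n$ times a nonzero left-invariant $d$-form on $H$, and set
$u=\omega\otimes1$. Since $\omega$ vanishes nowhere, we have $\Omega=\CC[H]\,\omega$, so $u$
generates $\pi_+(\CC[H])$. Clearly $I\bullet u=0$.
For $\xi\in\lie$, the flow of $v_\xi$ multiplies $\omega$ by $e^{sn\tr(\xi)}$. This implies
$u\cdot v_\xi=(-\Lie_{v_\xi}\omega)\otimes1=-n\tr(\xi)\,u$, and \eqref{eq:adjoint} gives
$v_\xi\bullet u=0$. Hence $L\subseteq\ann_D(u)$.

We check that $u\neq0$. Choose polynomials $x_1,\ldots,x_d\in\CC[X]$ that restrict to local
coordinates on $H$ centered at the identity. Let $F=1/(x_1\cdots x_d)$, and let $\Gamma\subset H$ be a small
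torus $|x_1|=\cdots=|x_d|=\epsilon$ in this chart. The rule
\[
\alpha\otimes P\,\,\mapsto\,\,\int_\Gamma(P\bullet F)\,\alpha
\]
is well defined on the tensor product over $D_H$. For functions this is evident. For a
vector field $\theta$ it is integration by parts, as the form
$\theta(g)\,\alpha-g\,(\alpha\cdot\theta)=\Lie_\theta(g\alpha)$ is exact whenever $g$ is holomorphic near $\Gamma$.
The image of $u$ is $\int_\Gamma\omega/(x_1\cdots x_d)$. This is nonzero by Cauchy's formula,
because $\omega$ does not vanish at the identity.

Thus $\ann_D(u)$ is a proper $D$-ideal containing $L$. By Proposition~\ref{prop:max}, it equals
$L$, and $L$ is maximal. This proves both the isomorphism and simplicity.

The characteristic variety lies in the zero set of $I$ and $\ell_{r+1},\ldots,\ell_{n^2}$.
That set is a vector bundle of rank $r$ over $H$, of dimension $r+d=n^2$. So $D/L$ is holonomic.
Finally, the trivial rank one connection $\CC[H]$ is regular, since its pullback to any smooth
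curve extends without poles to the completed curve. Its pushforward was shown to be simple, so it
is the minimal extension. Hence $D/L$ is regular by definition.
\end{proof}

\begin{remark}
The factor $\det(\Theta)^n$ cancels the trace term in \eqref{eq:adjoint}, which also appears in
\cite[Definition~1.1]{GRSSW}. Both disappear when $H$ comes from a compact group as in
Section~\ref{sec2}.
\end{remark}

\begin{remark}\label{rem:groebner}
Our argument also determines the characteristic ideal of $L$. Expand the symbol of any
$P\in L$ as in \eqref{eq:expand}. If a coefficient of $q$ were not in $I$, then the last two
paragraphs in the proof of Proposition~\ref{prop:max}, with $K=L$, would give $1\in L$.
Theorem~\ref{thm:main} rules this out. So the symbols of the operators in $L$ generate the ideal
$\langle I,\ell_{r+1},\ldots,\ell_{n^2}\rangle$.
For $\SO(n)$, this description is due to Koyama \cite[Section~3]{koyama}.
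\end{remark}

We return to the Fisher model for a compact connected group $G$, and we regard $\mu$ as a
distribution on $\RR^{n\times n}$. Let $P\mapsto P^{\mathcal F}$ be the automorphism of $D$ given by
$t_{ij}\mapsto\partial_{ij}$ and $\partial_{ij}\mapsto-t_{ij}$.
The statistical consequences now follow as they do in \cite{ALSS, koyama}.

\begin{corollary}[{\cite[Corollaries~6.5 and~6.7]{ALSS}}]
{\em We have $\ann_D(\mu)=L$ and $\ann_D(c)=L^{\mathcal F}$.
The module $D/L^{\mathcal F}$ is simple and holonomic.}
\end{corollary}

\begin{proof}
The polynomials in $I$ vanish on $\pi(G)$, so they kill the measure $\mu$.
For $\xi$ in the real Lie algebra of $\pi(G)$, we have $v_\xi^*=-v_\xi$, and the flow of $v_\xi$
preserves $\mu$. Hence $v_\xi\bullet\mu=0$. These $\xi$ span $\lie$, so $L\subseteq\ann_D(\mu)$.
Differentiation under the integral in \eqref{eq:c} shows that
$(P^{\mathcal F}\bullet c)(\Theta)$ is the value of the distribution $P\bullet\mu$ on the function
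$Y\mapsto\exp(\tr(\Theta^{\rm t}Y))$. Hence $L^{\mathcal F}\subseteq\ann_D(c)$.
Both annihilators are proper, since $c(0)=1$. Both $L$ and $L^{\mathcal F}$ are maximal, by
Theorem~\ref{thm:main}. The two inclusions are therefore equalities.
For the last claim, we use that the Fourier transform of a holonomic $D$-module is
holonomic \cite[Section~3.2]{htt}.
\end{proof}

One question from \cite{ALSS} that we have not addressed is the holonomic rank of
$L^{\mathcal F}$. This number is the size of the Pfaffian system used in the holonomic gradient
method. It is governed by the initial ideal of $L$ for the degree in $\Theta$, whereas
Remark~\ref{rem:groebner} describes the initial ideal for the degree in $\partial$.
It would be interesting to know whether the former has an equally direct description.

\end{document}
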